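\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\G}{\mathbb G}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}

\begin{document}

\title[Exceptional transformations]
{Exceptional transformations for multiple elliptic hypergeometric integrals
and series: the Razamat--Zafrir dualities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using a pair of difference operators and an expansion in the elliptic nome,
we prove two transformations for elliptic hypergeometric integrals, on the
root systems $A_2$ and $A_3$. They are the identities predicted by the
dualities of Razamat and Zafrir. On the way, we prove Razamat's $A_3$ kernel
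function identity, previously established only in the hyperbolic limit.
We deduce new terminating transformations for multiple elliptic and basic
series, and transformations for integrals attached to arbitrary trivalent
graphs. We also show that Razamat's operators have an orthonormal basis of
joint eigenfunctions, which for $A_2$ satisfy an explicit product formula.
\end{abstract}

\maketitle

\section{Introduction}

Bailey's ${}_{10}\phi_9$ transformation has many multivariable and elliptic
analogues attached to root systems; see \cite{RW} for a survey. Rosengren and
Schlosser \cite{RS} derived one family of these from determinants of
one-dimensional $q$-integrals, and asked for progress on the more complicated
types of multiple series. Such progress came with the integral
transformations of Rains \cite{R1}, whose proofs also start from
determinants. In type $A$, the discrete counterpart is due to Kajihara and
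Noumi \cite{KN} and to Rosengren \cite{Ro}. All these identities come in
infinite families, with one member for each rank.

Dolan and Osborn \cite{DO} observed that superconformal indices of gauge
theories are elliptic hypergeometric integrals, and that Rains'
transformations express Seiberg duality. Other dualities thus lead to
conjectural transformations; see \cite{HRW} for recent work on several of
them. We are concerned with two that do not belong to any known infinite
family. Let
\begin{equation}\label{nm}
(n,m)=(3,3)\qquad\text{or}\qquad(n,m)=(4,2),
\end{equation}
let $\kappa^n=pq$, and let $\Gamma$ be the elliptic gamma function. Consider
the kernel
\begin{equation}\label{K}
K(x,y,a)=\prod_{i,j=1}^n\prod_{l=1}^m\Gamma(\kappa x_iy_ja_l),
\end{equation}
where each of the vectors $x$, $y$, $a$ has product $1$, and the integral
\begin{equation}\label{F}
F(x,a;y,b)=\int K(x,z,a)\,K(y,z^{-1},b)\,d\mu(z),
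\end{equation}
where $\mu$ is the usual elliptic measure of type $A_{n-1}$. The balancing
condition for this integral is $(n-2)m=n$, and \eqref{nm} are its only
solutions.

Our main result, Theorem~\ref{main}, is that
\begin{equation}\label{cross}
F(x,a;y,b)=F(x,b;y,a).
\end{equation}
For $n=3$ this means that $F$ is symmetric in all four vectors. Note that
\eqref{cross} moves variables between the factors containing $z$ and those
containing $z^{-1}$. Rains' $A_n$ transformation keeps these two groups apart,
and we see no way of deriving \eqref{cross} from it.

The identities \eqref{cross} originate in the work of Razamat and Zafrir
\cite{RZ} on the minimal six-dimensional theories with gauge algebras
$\mathfrak{su}(3)$ and $\mathfrak{so}(8)$. There $K$ is attached to a sphere
with three punctures, and \eqref{cross} says that two ways of cutting a sphere
with four punctures give the same index. Razamat \cite{Raz} extracted
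difference operators from these integrals and conjectured that $K$ is a kernel
function for them. Ruijsenaars \cite{Ru} proved this for $A_2$, and for $A_3$
in the hyperbolic limit. He also raised the problem of a Hilbert space theory
for the operators. To our knowledge, the elliptic $A_3$ kernel identity and
both cases of \eqref{cross} have remained unproved. The closest known
transformation is a rank one analogue, conjectured in \cite{GPRR} and proved
by van de Bult \cite{B}.

We treat both cases at once. The two sides of \eqref{cross} satisfy the same
pair of difference equations. By a small determinant evaluation, these
equations determine an infinite sequence of residues from the first one, which
is an explicit product. After expanding in $p$, the residues in turn determine
the integral. The link between residues of indices and difference operators
goes back to Gaiotto, Rastelli and Razamat \cite{GRR}. We have borrowed from
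Rains \cite{R2} the device of expanding in $p$ so that a Zariski dense set of
special cases suffices.

The plan of the paper is the following. Section~\ref{secpre} contains notation
and two lemmas. The kernel identities are proved in Section~\ref{secker}, and
the integral transformations in Section~\ref{secint}. In Section~\ref{secser}
we deduce terminating transformations for $A_2$ and $A_3$ series.
Section~\ref{secspec} gives special cases and iterations. In
Section~\ref{secorth} we construct the orthonormal bases of eigenfunctions.

\section{Elliptic hypergeometric functions and two lemmas}\label{secpre}

Let $0<|p|,|q|<1$. We write $(a;q)_k=\prod_{j=0}^{k-1}(1-aq^j)$, where $k$ may
be infinite, and
\[
\theta(x)=(x;p)_\infty(p/x;p)_\infty,\qquad
\Gamma(x)=\prod_{j,k\ge0}\frac{1-p^{j+1}q^{k+1}/x}{1-p^jq^kx}.
\]
These functions satisfy
\begin{equation}\label{basic}
\theta(px)=\theta(1/x)=-\frac{\theta(x)}x,\qquad
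\Gamma(qx)=\theta(x)\Gamma(x),\qquad \Gamma(x)\Gamma(pq/x)=1.
\end{equation}
For any integer $k$, the elliptic shifted factorial is
$(a)_k=\Gamma(aq^k)/\Gamma(a)$. Repeated arguments and the exponent $\pm$
indicate products; for instance, $\theta(xy^\pm)=\theta(xy)\theta(x/y)$.

Let $\G_n=\{x\in(\C^*)^n:x_1\cdots x_n=1\}$. Let $\T_n\subset\G_n$ be the
compact torus $|x_i|=1$, with Haar probability measure $dz$. All integrals are
over $\T_n$, and
\[
d\mu(z)=\frac{(p;p)_\infty^{n-1}(q;q)_\infty^{n-1}}{n!}\,
\frac{dz}{\prod_{i\ne j}\Gamma(z_i/z_j)}.
\]
We also write $\Delta(x)=\prod_{i<j}x_i\,\theta(x_j/x_i)$ and, for a vector $k$
of non-negative integers, $|k|=\sum_i k_i$ and
$xq^k=(x_1q^{k_1},\dots,x_nq^{k_n})$.

Fix $\varepsilon$ with $\varepsilon^2=p$ and put
$e_\pm(x)=\theta(\pm\varepsilon x)$. Then $e_\pm(1/x)=e_\pm(x)$.

\begin{Lemma}\label{lemdet}
With $\phi_\pm(u)=e_\pm(a/u)\,e_\pm(b/u)$, we have
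\[
\det\begin{pmatrix}\phi_+(u)&\phi_+(v)\\ \phi_-(u)&\phi_-(v)\end{pmatrix}
=-\frac{\varepsilon a}{u}\,\theta(-1,-b/a,u/v,uv/ab).
\]
\end{Lemma}

\begin{proof}
In Weierstrass' identity \cite[Eq.~(11.4.3)]{GR},
\[
\theta(xy^\pm,uv^\pm)-\theta(xv^\pm,uy^\pm)=\frac uy\,\theta(yv^\pm,xu^\pm),
\]
substitute $(x,y,u,v)\mapsto(\varepsilon a/s,\,u/s,\,-\varepsilon a/s,\,v/s)$,
where $s^2=ab$.
\end{proof}

For the second lemma we need the Macdonald polynomials
$P_\lambda(x)=P_\lambda(x_1,\dots,x_n;q,0)$. Let $\mu_0$ and $\Delta_0$ denote
$\mu$ and $\Delta$ at $p=0$. The Cauchy identity and the orthogonality
relation \cite[\S\S VI.4, VI.9]{M} read
\begin{gather}
\prod_{i,j=1}^n\frac1{(t_iz_j;q)_\infty}
=\sum_\lambda\frac{P_\lambda(t)P_\lambda(z)}
{(q;q)_{\lambda_n}\prod_{i<n}(q;q)_{\lambda_i-\lambda_{i+1}}},\label{cauchy}\\
\int P_\lambda(z)P_\nu(z^{-1})\,d\mu_0(z)
=\delta_{\lambda\nu}\prod_{i<n}(q;q)_{\lambda_i-\lambda_{i+1}}
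\qquad(\lambda_n=\nu_n=0).\label{orth}
\end{gather}
The case $t=0$ of the eigenvalue equation of Noumi and Sano \cite{NS} is
\begin{equation}\label{NS}
\sum_{|k|=N}\frac{\Delta_0(xq^k)}{\Delta_0(x)}\,
\frac{P_\lambda(xq^k)}{\prod_{i,j}(qx_i/x_j;q)_{k_i}}
=\frac{P_\lambda(x)}{(q;q)_N}\qquad(\lambda_n=0).
\end{equation}

For $|t_i|<1$ and $\tau=t_1\cdots t_n$, define
\[
L_t[g]=(\tau;q)_\infty\int\frac{g(z)\,d\mu_0(z)}{\prod_{i,j}(t_iz_j;q)_\infty}.
\]
We have $P_{\lambda+(k^n)}(t)=\tau^kP_\lambda(t)$ and
$\sum_k\tau^k/(q;q)_k=1/(\tau;q)_\infty$. Hence \eqref{cauchy} and
\eqref{orth} give
\begin{equation}\label{LP}
L_t[P_\lambda(z^{-1})]=P_\lambda(t)\qquad(\lambda_n=0).
\end{equation}

\begin{Lemma}\label{lemres}
Let $p$ be a constant multiple of a positive power of $\delta$. Let $h$ be a
power series in $\delta$ whose coefficients are Laurent polynomials in
$z\in\G_n$, and possibly in further variables, and are symmetric in $z$. Then
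the coefficients in the $\delta$-expansion of
\[
I(t)=(\tau;q)_\infty\int h(z)\prod_{i,j=1}^n\Gamma(t_iz_j)\,d\mu(z)
\]
are Laurent polynomials in $t$ and the further variables. Their restrictions to
$\tau=q^{-N}$, $N=0,1,2,\dots$, are given by
\begin{equation}\label{res}
I(t)=\frac{(q;q)_N}{(p;p)_\infty}\sum_{|k|=N}\frac{\Delta(tq^k)}{\Delta(t)}\,
\frac{h\big((tq^k)^{-1}\big)}{\prod_{i,j}(qt_i/t_j)_{k_i}}.
\end{equation}
\end{Lemma}

\begin{proof}
The functions $\gamma(u)=(u;q)_\infty\Gamma(u)$ and
$\vartheta(u)=\theta(u)/(1-u)$ are power series in $p$ with coefficients in
$\C[u^{\pm1}]$. They satisfy
\[
\gamma(qu)=\vartheta(u)\gamma(u),\qquad
\frac1{\gamma(u)\gamma(1/u)}=\vartheta(u)=\vartheta(1/u),\qquad
\gamma(1)=\frac1{(p;p)_\infty}.
\]
Therefore $I(t)=L_t[Wh]$, where
\begin{equation}\label{W}
W(z)=(p;p)_\infty^{n-1}\prod_{i<j}\vartheta(z_i/z_j)\prod_{i,j}\gamma(t_iz_j).
\end{equation}
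Each coefficient of $Wh$ is a finite combination of the $P_\lambda(z^{-1})$
with $\lambda_n=0$. Thus the first claim follows from \eqref{LP}.

If $\tau=q^{-N}$ and $|k|=N$, then $tq^k\in\G_n$. By \eqref{LP} and \eqref{NS},
\[
L_t[Wh]=(q;q)_N\sum_{|k|=N}\frac{\Delta_0(tq^k)}{\Delta_0(t)}\,
\frac{(Wh)\big((tq^k)^{-1}\big)}{\prod_{i,j}(qt_i/t_j;q)_{k_i}}.
\]
The relations for $\gamma$ give
\[
W\big((tq^k)^{-1}\big)=\frac1{(p;p)_\infty}
\prod_{i<j}\frac{\vartheta(q^{k_j-k_i}t_j/t_i)}{\vartheta(t_j/t_i)}
\prod_{i,j}\prod_{s=1}^{k_i}\frac1{\vartheta(q^st_i/t_j)}.
\]
These factors turn each $1-u$ into $\theta(u)$, and we obtain \eqref{res}.
\end{proof}

\section{A kernel function identity}\label{secker}

From now on, $(n,m)$ is as in \eqref{nm}. In both cases,
\begin{equation}\label{num}
(n-2)m=n,\qquad (n-2)(m-1)=2.
\end{equation}
Moreover, if $a\in\G_m$, $2\le l\le m$ and $l'=m+2-l$, then
\begin{equation}\label{pair}
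a_1^{n-2}a_la_{l'}=1.
\end{equation}
Fix $r$ with $r^n=q$ and put $\sigma=\kappa/r$, so that $\sigma^n=p$.

Let $T_i$ be the map of $\G_n$ that multiplies $x_i$ by $q/r$ and the other
coordinates by $1/r$. Razamat's operators \cite{Raz} can be written as
\[
D^\pm f(x)=\sum_{i=1}^nA_i^\pm(x)\,f(T_ix),\qquad
A_i^\pm(x)=\frac{\prod_{j<k,\;j,k\ne i}e_\pm(x_j/x_k)^{m-1}}
{\prod_{j\ne i}\theta(x_i/x_j)}.
\]
We omit the sign when it does not matter, and use a subscript to indicate the
variable on which $D$ acts.

The $A_i$ are homogeneous of degree zero and make sense on all of $(\C^*)^n$.
Let $\Pi=x_1\cdots x_n$. By \eqref{basic} and \eqref{num},
\begin{equation}\label{Aper}
\frac{A_i(x_1,\dots,px_j,\dots,x_n)}{A_i(x)}=
\begin{cases}
-\Pi^{m-1}(x_ix_j)^{-m},& j\ne i,\\
(-1)^{n-1}x_i^n/\Pi,& j=i.
\end{cases}
\end{equation}

The case $n=3$ of the following result is due to Ruijsenaars \cite{Ru}.

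\begin{Theorem}\label{kernel}
For $x,y\in\G_n$ and $a\in\G_m$,
\[
D_x^\pm K(x,y,a)=D_y^\pm K(x,y,a).
\]
\end{Theorem}

\begin{proof}
After dividing by $\prod_{i,j,l}\Gamma(\sigma x_iy_ja_l)$, we must show that
\[
S(x,y)=\sum_{i=1}^ns_i(x,y),\qquad
s_i(x,y)=A_i(x)\prod_{j=1}^n\prod_{l=1}^m\theta(\sigma x_iy_ja_l),
\]
satisfies $S(x,y)=S(y,x)$. We may take $x$ and $a$ generic. Put
$G(y)=S(x,y)-S(y,x)$.

We first check that $G$ is holomorphic on $\G_n$, and that
\begin{equation}\label{Gper}
G(py_1,y_2/p,y_3,\dots)=(y_2/py_1)^m\,G(y).
\end{equation}
For $S(x,y)$, both properties are immediate. For $S(y,x)$, let $v\in(\C^*)^n$
have product $1/p$. Then \eqref{Aper} and $nm=n+2m$ give, for all $i$ and $j$,
\[
s_i\big((v_1,\dots,pv_j,\dots,v_n),x\big)=-p^{1-m}(v_iv_j)^{-m}s_i(v,x).
\]
Taking $v=(y_1,y_2/p,y_3,\dots)$ and comparing $j=1$ with $j=2$, we obtain
\eqref{Gper} for each term of $S(y,x)$. The possible poles are simple and lie
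at $y_i/y_j\in p^{\mathbb Z}$. Those at $y_i=y_j$ cancel because $S(y,x)$ is
symmetric in $y$. The others then cancel by \eqref{Gper}, applied to $y_i$ and
a third variable.

Fix all coordinates except $y_j$ and $y_n$, and write $c=y_jy_n$. By
\eqref{Gper}, $G$ is either zero as a function of $y_j$, or has exactly $2m$
zeroes modulo $p^{\mathbb Z}$. It is also invariant under $y_j\mapsto c/y_j$.
Hence:
\begin{itemize}
\item[$(*)$] $G$ vanishes for all $y_j$ if it vanishes at $m+1$ points $\xi$
such that the $2m+2$ points $\xi$, $c/\xi$ are distinct modulo $p^{\mathbb Z}$.
\end{itemize}

Let $\xi_{il}=1/\sigma x_ia_l$. If $y_j\equiv\xi_{il}$ modulo $p^{\mathbb Z}$,
and no two $y$'s are congruent, then $s_i(x,y)=s_j(y,x)=0$. This gives two
kinds of zeroes of $G$.

(i) Let $y_j=\xi_{j1}$ for $j<n$, so that $y_n=(\sigma a_1)^{n-1}/x_n$. Only
the last term of each sum survives. The numerators of $A_n(x)$ and $A_n(y)$
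have a common value $E$, since $e_\pm(1/u)=e_\pm(u)$. The denominators cancel
against factors with $l=1$, and we find
\begin{align*}
S(x,y)&=E\prod_{l=1}^m\theta(pa_1^{n-1}a_l)
\prod_{j<n}\prod_{l=2}^m\theta(x_na_l/x_ja_1),\\
S(y,x)&=E\prod_{l=1}^m\theta(pa_1^{n-1}a_l)
\prod_{j<n}\prod_{l=2}^m\theta(pa_1^{n-1}a_lx_j/x_n).
\end{align*}
These agree by \eqref{pair} and $\theta(pu)=\theta(1/u)$. Thus $G(y)=0$.

(ii) Let $y_j=\xi_{j1}$ for $j\le n-2$, and let $y_{n-1}=\xi_{n-1,l}$ with
$l\ge2$. By \eqref{pair}, $y_n=p\,\xi_{nl'}$. All terms of both sums vanish,
so again $G(y)=0$.

Now fix $y_j=\xi_{j1}$ for $j\le n-2$. By (i), (ii) and the symmetry in $x$,
the function $G$ vanishes when $y_{n-1}$ is one of the $m+1$ points
\[
\xi_{n,1},\ \xi_{n-1,1},\ \xi_{n-1,2},\ \dots,\ \xi_{n-1,m}.
\]
For generic $x$ and $a$ these satisfy the hypothesis of $(*)$, so $G$ vanishes
for all $y_{n-1}$. By symmetry, $G=0$ whenever
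$(y_1,\dots,y_{n-2})=(\xi_{i_1l},\dots,\xi_{i_{n-2}l})$ with distinct indices
$i_j$ and any $l$.

If $n=3$, this gives nine values of $y_1$, and $(*)$ shows that $G=0$. If
$n=4$, fix $y_1=\xi_{i1}$ and a generic $y_3$. There are three values
$y_2=\xi_{i'1}$ with $i'\ne i$, so $(*)$ gives $G=0$ for all $y_2$. Applying
$(*)$ once more, to $y_1$, completes the proof.
\end{proof}

\begin{Remark}
The proof uses only that the numerator of $A_i$ is a holomorphic symmetric
function of the ratios of the $x_j$ with $j\neq i$, is invariant under
inversion, and leads to \eqref{Aper}. For $n=3$ it therefore also covers the
numerator $\theta(w(x_j/x_k)^\pm)$ with arbitrary $w$. For $n=4$ it covers the
third half-period, that is, the numerator
$(x_j/x_l)\,\theta(-x_k/x_j,-x_l/x_j,-x_l/x_k)$.
\end{Remark}

\begin{Lemma}\label{lemadj}
Let $f$ and $g$ be holomorphic near
$\{z\in\G_n:|z_j|\le|r|^{-1}\text{ for all }j\}$. Then
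\[
\int (Df)(z)\,g(z^{-1})\,d\mu(z)=\int f(z)\,(Dg)(z^{-1})\,d\mu(z).
\]
\end{Lemma}

\begin{proof}
Write $A_i(z)\,d\mu(z)=B_i(z)\,dz$. The variable $z_i$ enters $B_i$ only
through the factors
\[
\frac1{\theta(u)\Gamma(u)\Gamma(1/u)}=(1/u;q)_\infty(qu;q)_\infty,
\qquad u=z_i/z_j.
\]
The remaining factors are holomorphic and invariant under inversion. Hence
$B_i$ is holomorphic on $\G_n$, and $B_i(T_i^{-1}z)=B_i(z^{-1})$.

The function $B_i(z)f(T_iz)g(z^{-1})$ is holomorphic near each of the tori
$|z_j|=|q|^{s(1/n-\delta_{ij})}$, $0\le s\le1$. By Cauchy's theorem we may
replace $z$ by $T_i^{-1}z$ in its integral. The integrand becomes
$B_i(z^{-1})f(z)g(T_i(z^{-1}))$, and it remains to sum over $i$.
\end{proof}

\section{A multiple integral transformation}\label{secint}

We can now prove \eqref{cross}.

\begin{Theorem}\label{main}
Let $(n,m)$ be $(3,3)$ or $(4,2)$, and let $\kappa^n=pq$. Let $x,y\in\G_n$ and
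$a,b\in\G_m$ be such that all the numbers $\kappa x_ia_l$, $\kappa x_ib_l$,
$\kappa y_ia_l$, $\kappa y_ib_l$ have modulus less than $1$. Then
\begin{multline}\label{maingl}
\int\prod_{i,j=1}^n\prod_{l=1}^m
\Gamma(\kappa x_ia_lz_j)\,\Gamma(\kappa y_ib_l/z_j)\,d\mu(z)\\
=\int\prod_{i,j=1}^n\prod_{l=1}^m
\Gamma(\kappa x_ib_lz_j)\,\Gamma(\kappa y_ia_l/z_j)\,d\mu(z).
\end{multline}
\end{Theorem}

\begin{proof}
Fix $q$, and let $\Phi=F(x,a;y,b)-F(x,b;y,a)$. This is a holomorphic function
of $(\kappa,x,y,a,b)$ on the domain given by the hypotheses and $0<|p|<1$. The
domain is logarithmically convex, hence connected. It is therefore enough to
show that $\Phi=0$ on an open subset.

\emph{Step 1: difference equations.}
Suppose that all $|\sigma x_ia_l|$ and $|\sigma y_ib_l|$ are less than $1$.
Apply Theorem~\ref{kernel} to the first kernel in \eqref{F}, then
Lemma~\ref{lemadj}, and then Theorem~\ref{kernel} to the second kernel. This
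gives
\begin{equation}\label{DF}
D_x^\pm F(x,a;y,b)=D_y^\pm F(x,a;y,b).
\end{equation}
If the same inequalities hold with $a$ and $b$ interchanged, then
$D_x^\pm\Phi=D_y^\pm\Phi$.

\emph{Step 2: expansion in the nome.}
Put $\kappa=\delta^2$, so that $p=\delta^{2n}/q$, and take
$\varepsilon=\delta^nq^{-1/2}$. With $X\in\G_n$, write
\[
x_i=\delta^{-2}X_i\quad(i\le n-2),\qquad
x_i=\delta^{n-2}X_i\quad(i=n-1,\,n).
\]
We take $X_1,\dots,X_{n-2}$ small and then $\delta$ small, so that Step 1
applies. By \eqref{num} there are exactly $n$ numbers $X_ia_l$ with $i\le n-2$.
Call them $t_1,\dots,t_n$. Their product
\[
\tau=(X_1\cdots X_{n-2})^m
\]
does not depend on $a$. In both cases \eqref{nm}, one checks that
\begin{equation}\label{tau}
\frac{x_{n-1}x_n}{x_1x_{n-2}}=\frac{pq}{\tau}.
\end{equation}

The integrand of $F(x,a;y,b)$ is $h(z)\prod_{i,j}\Gamma(t_iz_j)$, where
\[
h(z)=\prod_{j,l}\Gamma(\delta^nX_{n-1}a_lz_j,\ \delta^nX_na_lz_j)
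\prod_{i,j,l}\Gamma(\delta^2y_ib_l/z_j).
\]
This is holomorphic at $\delta=0$, and its Taylor coefficients are Laurent
polynomials. By Lemma~\ref{lemres}, applied to both terms of $\Phi$,
\[
\Psi=(\tau;q)_\infty\,\Phi
\]
is a power series in $\delta$ whose coefficients are Laurent polynomials in
$X,y,a,b$. For $N\in\mathbb Z$, let $H_N$ be the hypersurface
\[
X_1\cdots X_{n-2}=r^{-(n-2)N},
\]
on which $\tau=q^{-N}$. We will show that $\Psi$ vanishes coefficientwise on
$H_N$ for every $N\ge0$. A Laurent polynomial that vanishes on infinitely many
distinct hypersurfaces is zero, so this will complete the proof.

\emph{Step 3: the case $N=0$.}
By \eqref{res}, the restriction of $(\tau;q)_\infty F(x,a;y,b)$ to $H_0$ is
$h(t^{-1})/(p;p)_\infty$. We have
\[
h(t^{-1})=\prod_{i\le n-2}\prod_{l,k=1}^m
\Gamma\Big(\frac{x_{n-1}a_l}{x_ia_k}\Big)
\Gamma\Big(\frac{x_na_k}{x_{n-1-i}a_l}\Big)
\prod_{i\le n-2}\prod_{j=1}^n\prod_{l,k=1}^m\Gamma(\kappa^2x_iy_ja_kb_l).
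\]
By \eqref{tau}, the two arguments in each factor of the first product multiply
to $pq$. That product is thus equal to $1$. The second product is symmetric in
$a$ and $b$. Hence $\Psi=0$ on $H_0$.

\emph{Step 4: induction.}
The maps $T_{n-1}$ and $T_n$ send $H_N$ onto $H_{N+1}$, and $\tau$ to $\tau/q$.
For $i\le n-2$, the map $T_i$ sends $H_N$ onto $H_{N-m+1}$, and $\tau$ to
$q^{m-1}\tau$. Writing $\Psi_i$ for $\Psi$ evaluated at $T_iX$, the equations
of Step 1 become
\begin{equation}\label{rec}
\frac{A^\pm_{n-1}(x)\Psi_{n-1}+A^\pm_n(x)\Psi_n}{1-\tau/q}
+(\tau;q)_{m-1}\sum_{i\le n-2}A_i^\pm(x)\Psi_i=D_y^\pm\Psi.
\end{equation}
Expand this in Laurent series in $\delta$. The coefficients are rational
functions, so the resulting identities hold for all values of the variables.
Apart from monomials, their denominators contain only $1-\tau/q$, $X_{n-1}-X_n$,
$y_i-y_j$ and, if $n=4$, $X_1-X_2$. We may therefore restrict \eqref{rec} to
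$H_N$ for any $N\ge0$.

Suppose that $\Psi$ vanishes on $H_0,\dots,H_N$. On $H_N$, the right-hand side
of \eqref{rec} is zero. So is the second term on the left: if $N\ge m-1$ then
$\Psi_i=0$ for $i\le n-2$, and otherwise $(q^{-N};q)_{m-1}=0$. Consequently,
\begin{equation}\label{sys}
A^+_{n-1}\Psi_{n-1}+A^+_n\Psi_n=A^-_{n-1}\Psi_{n-1}+A^-_n\Psi_n=0
\qquad\text{on }H_N.
\end{equation}
Let $\phi_\pm$ be as in Lemma~\ref{lemdet}, with $(a,b)=(x_1,x_{n-2})$. Then
\begin{equation}\label{Aphi}
A^\pm_{n-1}=\frac{c_\pm\,\phi_\pm(x_n)}{\prod_{j\ne n-1}\theta(x_{n-1}/x_j)},
\qquad
A^\pm_{n}=\frac{c_\pm\,\phi_\pm(x_{n-1})}{\prod_{j\ne n}\theta(x_n/x_j)},
\end{equation}
where $c_\pm=1$ for $n=3$ and $c_\pm=e_\pm(x_1/x_2)$ for $n=4$. By
Lemma~\ref{lemdet} and \eqref{tau}, the determinant of the system \eqref{sys}
is $\theta(pq^{N+1})$ times factors that do not vanish identically on $H_N$.
Since $N\ge0$, it is a non-zero Laurent series in $\delta$ over the function
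field of $H_N$. Thus $\Psi_n=0$ on $H_N$, that is, $\Psi=0$ on $H_{N+1}$.
\end{proof}

Replacing $z$ by $z^{-1}$ shows that $F(x,a;y,b)=F(y,b;x,a)$. Hence
Theorem~\ref{main} can also be written as
\begin{equation}\label{cross2}
F(x,a;y,b)=F(y,a;x,b).
\end{equation}
For $n=3$, the kernel $K$ is symmetric in its three arguments. It follows that
$F$ is invariant under all permutations of $x,a,y,b\in\T_3$.

\section{Terminating $A_2$ and $A_3$ transformations}\label{secser}

We next apply Lemma~\ref{lemres} to \eqref{cross2}, this time letting $a$
rather than $x$ depend on the nome. With $\kappa=\delta^2$ and $\alpha\in\G_m$,
put
\[
a_1=\delta^{-2}\alpha_1,\qquad a_l=\delta^{n-2}\alpha_l\quad(l\ge2).
\]
The lemma applies to the left-hand side with $t_i=\alpha_1x_i$, and to the
right-hand side with $t_i=\alpha_1y_i$. In both cases $\tau=\alpha_1^n$.

Restrict to $\alpha_1^n=q^{-N}$, and write $s=\kappa\alpha_1$ and
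$w_l=a_l/a_1$. Then
\[
s^n=pq^{1-N},\qquad w_2w_m=pq^{1+N}.
\]
After cancelling $\prod_{i,j,l}\Gamma(sx_iy_jb_l)$, we find that
\begin{equation}\label{gen}
\sum_{|k|=N}\frac{\Delta(xq^k)}{\Delta(x)}\prod_{i,j=1}^n
\frac{\prod_{l=1}^m(sx_iy_jb_l)_{k_i}\,\prod_{l=2}^m\Gamma(w_lq^{-k_i}x_j/x_i)}
{(qx_i/x_j)_{k_i}}
\end{equation}
is symmetric in $x$ and $y$. This is at first an identity of power series in
$\delta$. Both sides converge for small $\delta$, so it holds in general by
analytic continuation.

With $w=w_2$, the reflection formula in \eqref{basic} gives
\begin{equation}\label{refl}
\Gamma(w_2q^{-k_i}x_j/x_i)\,\Gamma(w_mq^{-k_j}x_i/x_j)
=(wq^{k_j-N}x_j/x_i)_{N-k_i-k_j}.
\end{equation}
For $n=3$ this removes all the gamma functions, and $w$ is a free parameter.

\begin{Corollary}[An $A_2$ terminating transformation]\label{corA2}
Let $x,y,b\in\G_3$ and $s^3=pq^{1-N}$. For any $w$, the sum
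\[
\sum_{k_1+k_2+k_3=N}\frac{\Delta(xq^k)}{\Delta(x)}\prod_{i,j=1}^3
\frac{(wq^{k_j-N}x_j/x_i)_{N-k_i-k_j}\,
(sx_iy_jb_1,sx_iy_jb_2,sx_iy_jb_3)_{k_i}}{(qx_i/x_j)_{k_i}}
\]
is invariant under all permutations of the vectors $x$, $y$, $b$.
\end{Corollary}

For $n=4$ we use \eqref{refl} for $i<j$. The factors with $i=j$ are
$\Gamma(w)/(wq^{-k_i})_{k_i}$. This proves the next result for $w=pq/s^2$. The
other sign of $w$ follows on multiplying $x$ by $\sqrt{-1}$.

\begin{Corollary}[An $A_3$ terminating transformation]\label{corA3}
Let $x,y\in\G_4$, $s^4=pq^{1-N}$ and $w^2=pq^{1+N}$. For any $b$, the sum
\[
\sum_{k_1+\dots+k_4=N}\frac{\Delta(xq^k)}{\Delta(x)}\,
\frac{\prod_{i<j}(wq^{k_j-N}x_j/x_i)_{N-k_i-k_j}}{\prod_{i}(wq^{-k_i})_{k_i}}
\prod_{i,j=1}^4\frac{(sx_iy_jb,\,sx_iy_j/b)_{k_i}}{(qx_i/x_j)_{k_i}}
\]
is invariant under the interchange of $x$ and $y$.
\end{Corollary}

For $N=1$, these two results give back the kernel identities of
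Section~\ref{secker}.

\section{Specializations and iterations}\label{secspec}

\subsection{A basic hypergeometric transformation}
In Corollary~\ref{corA2}, write $(sb_1,sb_2,sb_3)=(c_1,c_2,pc_3)$ and use
$(pu)_k=(-u)^{-k}q^{-\binom k2}(u)_k$. The constraint no longer involves $p$,
so we may let $p\to0$.

\begin{Corollary}[A basic $A_2$ transformation]
Let $x,y\in\G_3$ and $c_1c_2c_3=q^{1-N}$. Then
\begin{multline*}
\sum_{k_1+k_2+k_3=N}\ \prod_{i<j}\frac{x_iq^{k_i}-x_jq^{k_j}}{x_i-x_j}
\prod_{i=1}^3x_i^{-3k_i}q^{-3\binom{k_i}2}\\
\times\prod_{i,j=1}^3
\frac{(wq^{k_j-N}x_j/x_i;q)_{N-k_i-k_j}\prod_{l=1}^3(c_lx_iy_j;q)_{k_i}}
{(qx_i/x_j;q)_{k_i}}
\end{multline*}
is invariant under the interchange of $x$ and $y$. Here
$(a;q)_{-k}=1/(aq^{-k};q)_k$.
\end{Corollary}

\subsection{An integral with six symmetric parameters}
Take $n=4$ in Theorem~\ref{main}. Let $x$ consist of the four numbers
$a_1^{\pm1}a_2^{\pm1}$ and $y$ of the four numbers $a_4^{\pm1}a_5^{\pm1}$. Let
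$a=(a_3,1/a_3)$ and $b=(a_6,1/a_6)$. The integral is visibly symmetric in
$a_1,a_2,a_3$ and in $a_4,a_5,a_6$. The theorem adds the transposition of $a_3$
and $a_6$.

\begin{Corollary}[An $A_3$ integral with $S_6$ symmetry]
If $\kappa^4=pq$ and all $|a_i|=1$, then
\[
\int\prod_{j=1}^4\Gamma(\kappa a_1^\pm a_2^\pm a_3^\pm z_j)\,
\Gamma(\kappa a_4^\pm a_5^\pm a_6^\pm/z_j)\,d\mu(z)
\]
is a symmetric function of $a_1,\dots,a_6$.
\end{Corollary}

\subsection{Integrals attached to trivalent graphs}
Let $n=3$, and consider a connected trivalent graph with first Betti number $g$
and $\ell$ labelled external legs. Attach vectors
$x^{(1)},\dots,x^{(\ell)}\in\T_3$ to the legs. To the two ends of each internal
edge attach $z$ and $z^{-1}$, with a separate variable $z\in\T_3$ for each edge.
Take the product over all vertices of $K$, evaluated at the three incident
vectors, and integrate each $z$ against $\mu$. The result is an integral of
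dimension $2(3g-3+\ell)$.

\begin{Corollary}[Independence of the graph]
This integral depends only on $g$ and $x^{(1)},\dots,x^{(\ell)}$, and is
symmetric in these vectors.
\end{Corollary}

\begin{proof}
Any two such graphs with the same $g$ and $\ell$ are related by moves that
contract a non-loop edge and then split the resulting four-valent vertex in
another way \cite{HT}. The integral over that edge is $F$, which is symmetric
in its four arguments.
\end{proof}

This is the invariance under change of pants decomposition predicted in
\cite{RZ}.

\section{Orthogonal expansions}\label{secorth}

Let $\tilde D^\pm$ be the operators obtained from $D^\pm$ by interchanging $p$
and $q$. Since $K$ and $\mu$ are symmetric in $p$ and $q$,
Theorem~\ref{kernel}, Lemma~\ref{lemadj} and \eqref{DF} hold for them as well.
We include a proof of the following fact for completeness; cf.\ \cite{Raz,Ru}.

\begin{Lemma}\label{lemcomm}
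The four operators $D^\pm$, $\tilde D^\pm$ commute.
\end{Lemma}

\begin{proof}
On $\G_n$, the multipliers in \eqref{Aper} are symmetric in $i,j$ and
independent of $p$ and $q$. Hence each $D$ commutes with each $\tilde D$.

In $[D^+,D^-]$, the coefficient of $T_i^2$ vanishes because the numerator of
$A_i$ is invariant under $T_i$. By symmetry, it remains to consider the
coefficient of $T_{n-1}T_n$. Put $u=x_{n-1}$ and $v=x_n$. By \eqref{Aphi}, this
coefficient is a multiple of
\[
\frac{\phi_+(v)\phi_-(qu)-\phi_-(v)\phi_+(qu)}{\theta(u/v)\,\theta(v/qu)}
+(u\leftrightarrow v).
\]
By Lemma~\ref{lemdet}, the first term is a symmetric function of $u$ and $v$
divided by $v\,\theta(u/v)$. It is thus antisymmetric, and the sum is zero.
\end{proof}

From now on let $0<p,q<1$, and choose all roots positive. Then $\mu$ is a
positive measure. Let $\mathcal H$ be the space of symmetric functions in
$L^2(\T_n,\mu)$. For $a\in\G_m$ with all $|\kappa a_l|<1$, define a
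Hilbert--Schmidt operator on $\mathcal H$ by
\[
Q_af(x)=\int K(x,z^{-1},a)f(z)\,d\mu(z).
\]

\begin{Theorem}\label{spec}
The operators $Q_a$ commute. The space $\mathcal H$ has an orthonormal basis
$(\psi_\nu)$ of functions that are holomorphic for $|x_i|<1/\kappa$ and are
joint eigenfunctions of all $Q_a$, $D^\pm$ and $\tilde D^\pm$.

If $n=3$, the basis can be normalized so that, with constants $c_\nu>0$,
\begin{equation}\label{prod}
c_\nu\,\psi_\nu(x)\psi_\nu(y)=\int K(x,y,z^{-1})\,\psi_\nu(z)\,d\mu(z)
\end{equation}
for $x,y\in\T_3$, and, with convergence in $L^2$,
\begin{equation}\label{triple}
\prod_{i,j,l=1}^3\Gamma\big((pq)^{1/3}x_iy_jz_l\big)
=\sum_\nu c_\nu\,\psi_\nu(x)\psi_\nu(y)\psi_\nu(z).
\end{equation}
\end{Theorem}

\begin{proof}
The kernel of $Q_aQ_b$ is $F(x,a;y^{-1},b)$, so $Q_aQ_b=Q_bQ_a$ by
Theorem~\ref{main}. Moreover, $Q_a^*=Q_{\bar a}$. Hence $\mathcal H$ is the
orthogonal sum of the common null space of the $Q_a$ and of finite-dimensional
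joint eigenspaces.

We first show that the common null space is zero. It suffices to prove that
the ranges of the $Q_a$ span a dense subspace. Let $f$ be a symmetric Laurent
polynomial. For $A<1$ close to $1$, take
\[
a_1=A/\kappa,\qquad a_l=(\kappa/A)^{1/(m-1)}\quad(l\ge2).
\]
For $x\in\T_n$ and $t=Ax$, we have $(A^n;q)_\infty Q_af(x)=L_t[g]$, where
\[
g(z)=W(z)f(z^{-1})\prod_{i,j}
\Gamma\big(\sqrt{pq}\,A^{-1/(m-1)}x_iz_j\big)^{m-1}
\]
and $W$ is given by \eqref{W}. The function $g$ is holomorphic and bounded in a
fixed neighbourhood of $\T_n$, uniformly in $x$ and $A$. It depends
continuously on them up to $A=1$.

Expand $g=\sum_{\lambda_n=0}g_\lambda P_\lambda(z^{-1})$. The norms in
\eqref{orth} are bounded away from $0$ and $\infty$. Also, $P_\lambda$ is
orthogonal to every monomial symmetric function that does not dominate
$\lambda$. Since the Fourier coefficients of $g$ decay exponentially, so do the
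$g_\lambda$, uniformly in $x$ and $A$. On the other hand, $P_\lambda(t)$ grows
at most polynomially in $\lambda$ for $|t_i|\le1$. Indeed, it is a sum over
Gelfand--Tsetlin patterns whose weights are products of $\binom n2$
$q$-binomial coefficients \cite[\S VI.7]{M}.

By \eqref{LP}, it follows that $L_t[g]=\sum_\lambda g_\lambda P_\lambda(Ax)$
converges uniformly in $x$ as $A\to1$. The limit is
\[
g(x^{-1})\big|_{A=1}=\frac{f(x)}{(p;p)_\infty}.
\]
Here we used the value of $W$ found in the proof of Lemma~\ref{lemres}, and
$\Gamma(\sqrt{pq}\,u^\pm)=1$. This proves the density.

Let $E$ be a joint eigenspace, with eigenvalue $\Lambda(a)$. The function
$\Lambda$ is holomorphic and not identically zero, so $\Lambda(a)\ne0$ for some
$a\in\T_m$. For $\psi\in E$, the formula $\psi=Q_a\psi/\Lambda(a)$ extends
$\psi$ holomorphically to $|x_i|<1/\kappa$.

Let $D$ be any of the four difference operators. Then $D\psi$ is holomorphic
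near $\T_n$, since the poles at $x_i=x_j$ cancel by symmetry. By
Lemma~\ref{lemadj} and Theorem~\ref{kernel}, $Q_bD\psi=DQ_b\psi$ for all
$b\in\T_m$. Thus $D$ preserves $E$. As the coefficients of $D$ are real for
real arguments, Lemma~\ref{lemadj} also shows that $D$ is self-adjoint on $E$.

Let $D'$ be another of the four operators. By Theorem~\ref{kernel}, the kernel
of $DQ_aD'Q_a$ is $D_xD'_yF(x,a;y,a)$, evaluated at $y^{-1}$ in place of $y$.
The integral $F$ extends to a meromorphic function of all its parameters
\cite[\S10]{R1}, and \eqref{DF} remains valid for the extension. Using
Lemma~\ref{lemcomm}, we get
\[
D_xD'_yF=D'_yD_yF=D_yD'_yF=D'_xD_yF.
\]
Hence $DQ_aD'Q_a=D'Q_aDQ_a$, so $D$ and $D'$ commute on $E$. We can therefore
diagonalize the four operators simultaneously on each $E$. This proves the
first part.

Finally, let $n=3$. By the symmetry of $K$, any $\psi\in E$ satisfies
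\[
\Lambda(a)\psi(x)=Q_a\psi(x)=Q_x\psi(a)=\Lambda(x)\psi(a),\qquad a,x\in\T_3.
\]
Thus $E$ is spanned by $\Lambda$. Choosing $c=\|\Lambda\|$ and $\psi=\Lambda/c$
gives \eqref{prod}. Since $Q_a^*=Q_{a^{-1}}$ for $a\in\T_3$, we have
$\overline{\psi(a)}=\psi(a^{-1})$. Expanding $K(x,y,z^{-1})$ in the orthonormal
basis $\overline{\psi_\nu(z)}$ now yields \eqref{triple}.
\end{proof}

\end{document}
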